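\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}

\title{A short proof that infinitesimally finitely forcible kernels\\
are step kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Answering a question of Lov\'asz and Szegedy, Shu, Yu, and Zhang showed that
step kernels are the only bounded symmetric real kernels at which the span of
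the graph-density gradients has finite dimension. We give a shorter proof. It
rests on one observation: at a kernel $W$ of finite rank, this span contains
all the pointwise powers $W,W^2,W^3,\ldots$. The observation follows from a
one-line differentiation, and it replaces both the book compression and the
monomial confinement of the original argument.
\end{abstract}

\section{Introduction}

In the theory of dense graph limits, large graphs are studied through
functions of two variables \cite{LS06,Lovasz12}. Let $\cW$ be the vector space
of \emph{kernels}, that is, of bounded symmetric measurable functions
$W\colon[0,1]^2\to\R$, identified when they agree almost everywhere. Kernels
with values in $[0,1]$ are called \emph{graphons}. Each finite simple graph
$F$ defines a functional on $\cW$, the \emph{homomorphism density}
\[
  t(F,W):=\int_{[0,1]^{V(F)}}\prod_{ij\in E(F)}W(x_i,x_j)
  \prod_{i\in V(F)}dx_i .
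\]

A kernel $W$ is \emph{finitely forcible in $\cW$} if there is a finite list of
these functionals such that any kernel agreeing with $W$ on the list agrees
with $W$ on all of them. For graphons, one usually asks this only of competing
graphons. The basic examples are the \emph{step kernels}: those for which
$[0,1]$ splits into measurable sets $S_1,\ldots,S_q$ with $W$ almost
everywhere constant on each $S_i\times S_j$. Their finite forcibility is due
to Lov\'asz and S\'os \cite{LS08} in the graphon setting; for the statement in
$\cW$, see Grzesik, Kr\'al', and Pikhurko \cite{GKP24}. There are many other
finitely forcible graphons \cite{LS11}, and they can contain any prescribed
graphon \cite{CKM18}.

Lov\'asz and Szegedy \cite[Remark~7.8]{LS11} also considered a first-order
version of this notion. The derivative of $t(F,\cdot)$ at $W$ is represented
by a kernel $\nabla F(W)$, the \emph{gradient}, whose definition is recalled
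in Section~\ref{sec:preliminaries}. The kernel $W$ is
\emph{infinitesimally finitely forcible} if the space
\[
  \cL(W):=\Span\{\nabla F(W):F\text{ a finite simple graph}\}
\]
has finite dimension. They showed that a finitely forcible graphon with this
property is a step graphon, and left the following open.

\begin{problem}[{\cite[Question~8]{LS11}}]\label{pro:main}
Does infinitesimal finite forcibility of a graphon imply its finite
forcibility?
\end{problem}

Shu, Yu, and Zhang recently solved the problem by proving the following
characterization. The purpose of this note is to prove it more simply.

\begin{theorem}[Shu--Yu--Zhang \cite{SYZ26}]\label{thm:main}
A kernel $W\in\cW$ satisfies $\dim\cL(W)<\infty$ if and only if $W$ is a step
kernel.
\end{theorem}

Since step kernels are finitely forcible in $\cW$, the answer to
Problem~\ref{pro:main} is yes.

\begin{corollary}[\cite{SYZ26}]
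If $W\in\cW$ and $\dim\cL(W)<\infty$, then $W$ is finitely forcible in $\cW$.
\end{corollary}

To our knowledge, the proof in \cite{SYZ26} is the only earlier proof of
Theorem~\ref{thm:main}. Like ours, it begins with the argument of Lov\'asz and
Szegedy that $W$ has finite rank when $\dim\cL(W)<\infty$. The difficulty is
to exclude finite-rank kernels such as $W(x,y)=xy$. For this, Shu, Yu, and
Zhang compute the gradients of book graphs, compress the associated operators
to the null space of $W$, and expand the result in monomials of
eigenfunctions. A positivity argument then identifies the ranges of the
compressed operators and confines all the monomials to a space of finite
dimension.

We avoid these steps by showing that the pointwise powers $W^n$ themselves lie
in $\cL(W)$. If multiple edges were allowed, this would be obvious: $W^n$ is
the gradient at $W$ of the functional $U\mapsto\frac1{n+1}\int U^{n+1}$, which
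comes from $n+1$ parallel edges. To stay among simple graphs, we use a linear
combination $P(U)$ of path densities, with all paths of length at least two,
such that $P(W)=W$. This is a \emph{connector}, a device introduced by
Lov\'asz and Szegedy \cite{LS09} to eliminate multiple edges. Substituting
$P(U)$ for $U$ preserves the value of the functional at $W$, but in general
not its gradient. The new point is to replace $u^{n+1}/(n+1)$ instead by its
\emph{tangent line} at $P(U)$. The tangent line has degree one in $u$, so no
parallel edges occur. Moreover, as in the Legendre transform, moving the point
of tangency has no first-order effect, so the gradient is still $W^n$. It
follows that $W$ takes finitely many values, and a finite-rank kernel with
finitely many values has only finitely many different rows.

Section~\ref{sec:preliminaries} collects the notation, and
Section~\ref{sec:proof} contains the proof. Apart from elementary integration
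theory and linear algebra, the proof uses only the spectral theorem.

\section{Gradients and powers of kernels}\label{sec:preliminaries}

Products and powers of kernels are pointwise, so that $U^n(x,y)=U(x,y)^n$, and
$\ip{K}{U}:=\int_{[0,1]^2}KU$.

Let $F$ be a finite simple graph. For an ordered pair $(a,b)$ of adjacent
vertices, let $t_{a,b}(F,W)(x,y)$ be the integral defining $t(F,W)$ with the
factor $W(x_a,x_b)$ omitted and with $x_a=x$, $x_b=y$ held fixed. Summing over
all such pairs, put
\[
  \nabla F(W):=\frac12\sum_{(a,b)}t_{a,b}(F,W)\in\cW .
\]
The product rule gives, as in \cite[Lemma~7.5]{LS11},
\begin{equation}\label{eq:variation}
  \left.\frac{d}{d\varepsilon}\,t(F,W+\varepsilon K)\right|_{\varepsilon=0}
  =\ip{K}{\nabla F(W)}
  \qquad\text{for all }K\in\cW .
\end{equation}

The \emph{operator powers} of $U\in\cW$ are the kernels $U^{\circ1}:=U$ and
\[
  U^{\circ k}(x,y):=\int_{[0,1]^{k-1}}
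  U(x,z_1)U(z_1,z_2)\cdots U(z_{k-1},y)\,dz_1\cdots dz_{k-1}
  \qquad(k\ge2).
\]
In other words, $U^{\circ k}(x,y)$ is the density of a path with $k$ edges
whose ends are fixed at $x$ and $y$.

The integral operator on $L^2[0,1]$ defined by $W\in\cW$ is self-adjoint and
Hilbert--Schmidt. By the spectral theorem (see \cite[Section~7.5]{Lovasz12}),
its nonzero eigenvalues $\lambda_j$ are real and of finite multiplicity, and
there are corresponding orthonormal real eigenfunctions $e_j$ with
\begin{equation}\label{eq:spectral}
  W^{\circ k}(x,y)=\sum_j\lambda_j^k\,e_j(x)e_j(y)
  \qquad\text{in }L^2([0,1]^2),\text{ for all }k\ge1 .
\end{equation}
We say that $W$ has \emph{finite rank} if this sum is finite (possibly empty).

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

One direction is immediate, as in \cite{SYZ26}. If $W$ is a step kernel with
parts $S_1,\ldots,S_q$, then, up to a null set, $t_{a,b}(F,W)(x,y)$ depends
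only on the parts containing $x$ and $y$. So all gradients are step kernels
with these same parts, and $\dim\cL(W)\le q(q+1)/2$.

For the other direction we need two lemmas. The first is the argument of
Lov\'asz and Szegedy \cite[proof of Proposition~7.7]{LS11} mentioned above; it
is also \cite[Lemma~3.1]{SYZ26}.

\begin{lemma}[Finite rank]\label{lem:rank}
If $\dim\cL(W)<\infty$, then $W$ has finite rank.
\end{lemma}

\begin{proof}
For $k\ge2$, the cycle $C_{k+1}$ minus any edge is a path with $k$ edges, so
$\nabla C_{k+1}(W)=(k+1)W^{\circ k}$. Hence there is a nontrivial finite
relation $\sum_{k\ge2}b_kW^{\circ k}=0$. By \eqref{eq:spectral}, every
$\lambda_j$ is a root of the nonzero polynomial $\sum_k b_kz^k$. As
multiplicities are finite, there are only finitely many indices $j$.
\end{proof}

The second lemma is the new step.

\begin{lemma}[Pointwise powers]\label{lem:powers}
If $W\in\cW$ has finite rank, then $W^n\in\cL(W)$ for every $n\ge1$.
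\end{lemma}

\begin{proof}
Let $\lambda_1,\ldots,\lambda_r$ be the nonzero eigenvalues of $W$. Following
the construction for weighted graphs in \cite[Section~4.1]{LS09}, write
\[
  z-z\prod_{j=1}^r\Bigl(1-\frac z{\lambda_j}\Bigr)=\sum_{k=2}^{r+1}a_kz^k,
  \qquad\text{and put}\qquad
  P(U):=\sum_{k=2}^{r+1}a_kU^{\circ k}\quad(U\in\cW).
\]
The polynomial on the left fixes every $\lambda_j$, so $P(W)=W$ by
\eqref{eq:spectral}. Keeping the numbers $a_k$ fixed, define
\begin{equation}\label{eq:Phi}
  \Phi(U):=\int_{[0,1]^2}\Bigl(U\,P(U)^n-\frac n{n+1}\,P(U)^{n+1}\Bigr)
  \qquad(U\in\cW).
\end{equation}

Multiplying out shows that $\Phi(U)$ is a finite linear combination, with
coefficients independent of $U$, of integrals
\[
  \int_{[0,1]^2}U^{\circ k_0}\,U^{\circ k_1}\cdots U^{\circ k_n}
  \qquad\text{with }k_0\ge1\text{ and }k_1,\ldots,k_n\ge2 .
\]
Such an integral is the density in $U$ of the graph formed by two vertices
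joined by internally disjoint paths of lengths $k_0,\ldots,k_n$. This graph is
simple, because at most one of the paths is a single edge. Thus
$\Phi=\sum_ic_i\,t(F_i,\cdot)$ with all $F_i$ simple, and
$G:=\sum_ic_i\nabla F_i(W)$ belongs to $\cL(W)$.

Let $K\in\cW$. Then $P(W+\varepsilon K)=W+\varepsilon D+\cdots$ is a
polynomial in $\varepsilon$ with coefficients in $\cW$. By
\eqref{eq:variation} and \eqref{eq:Phi},
\[
  \ip KG
  =\left.\frac{d}{d\varepsilon}\,\Phi(W+\varepsilon K)\right|_{\varepsilon=0}
  =\int_{[0,1]^2}\bigl(KW^n+nW^nD-nW^nD\bigr)
  =\ip K{W^n}.
\]
Taking $K=G-W^n$ gives $W^n=G\in\cL(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\dim\cL(W)<\infty$. By Lemmas~\ref{lem:rank}
and~\ref{lem:powers}, $W$ has finite rank and $W,W^2,\ldots$ are linearly
dependent. So, almost everywhere, $W$ takes values in the finite set $A$ of
real roots of some nonzero polynomial.

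After changing $W$ on a null set, we may assume that
$W(x,y)=\sum_{j=1}^r\lambda_je_j(x)e_j(y)$ at every point. By Fubini's
theorem, the set
\[
  Y:=\{y\in[0,1]:W(x,y)\in A\text{ for almost every }x\}
\]
has measure one. The functions $W(\cdot,y)$, $y\in Y$, lie in the span of
$e_1,\ldots,e_r$. Hence they are all pointwise linear combinations of finitely
many of them, say $W(\cdot,y_1),\ldots,W(\cdot,y_s)$ with $y_i\in Y$. For
almost every $x\in Y$, the vector
\[
  \bigl(W(x,y_1),\ldots,W(x,y_s)\bigr)
\]
lies in the finite set $A^s$. Group these points $x$ by their vectors into
measurable classes $S_1,\ldots,S_q\subseteq Y$.

If $x$ and $x'$ lie in the same class, then $W(x,y)=W(x',y)$ for every
$y\in Y$, by the choice of $y_1,\ldots,y_s$. Since $W$ is symmetric, it
follows that
\[
  W(x,y)=W(x',y)=W(x',y')
  \qquad\text{for all }x,x'\in S_i\text{ and }y,y'\in S_j .
\]
The classes cover $[0,1]$ up to a null set, so $W$ is a step kernel.
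\end{proof}

\section*{Declaration of AI use}
The proof and the text of this note were produced by Claude, an AI system
developed by Anthropic.

\end{document}
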